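\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\e}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ord}{ord}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{remark}{Remark}

\begin{document}
\title[Coupled anharmonic oscillators]{Coupled anharmonic oscillators, common eigenvalues, and the inverse spectral problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
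For $d\geq2$ and even $m\geq4$, we consider the operators $-\Delta+\sum_jP_j(x_j)+\sum_{i<j}J_{ij}x_ix_j$ in $L^2(\R^d)$, where the $P_j$ are real confining polynomials of degree $m$ and the couplings $J_{ij}$ form a connected graph. We prove that, within this class, the spectrum determines $d$, $m$ and the potential, up to permuting, reflecting and translating the coordinates. No genericity, symmetry or smallness is assumed, and Planck's constant is fixed. In fact, the same conclusion holds for two such operators with the same Weyl asymptotics that share a positive proportion of their eigenvalues. In particular, the energy levels of the lattice $\phi^4$ model on a finite connected graph determine the graph.
\end{abstract}
\maketitle

\begin{center}
{\it 2020 Mathematics Subject Classification: 35R30, 35P20, 81Q20}\\
{\it Key words: Anharmonic oscillators, inverse spectral problems, normal forms, determinant method}
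\end{center}

\section{Introduction}
The subject of this paper is the inverse spectral problem for finitely many anharmonic oscillators joined by harmonic springs. We show that one spectrum determines all the oscillators and all the springs (see Theorem \ref{thm2}), and that a positive proportion of the eigenvalues is already enough (see Theorem \ref{thm1} and Corollary \ref{cor}). As an application, the energy levels of a lattice field theory determine the lattice (see Theorem \ref{thm3}).

For an integer $d\geq2$ and an even integer $m\geq4$, let
\begin{equation}\label{H}
H=-\Delta+V(x),\qquad V(x)=\sum_{j=1}^dP_j(x_j)+\sum_{i<j}J_{ij}x_ix_j,
\end{equation}
in $L^2(\R^d)$. Here $P_j$ is a real polynomial of degree $m$ with leading coefficient $c_j>0$, and $J_{ij}=J_{ji}\in\R$. We call $H$ a {\it network} and $1,\dots,d$ its {\it sites}. The {\it graph} of $H$ has the edge $\{i,j\}$ when $J_{ij}\ne0$, and $H$ is {\it connected} if its graph is. The spectrum of $H$ consists of eigenvalues $\lambda_1\leq\lambda_2\leq\cdots$, repeated according to multiplicity.

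Objects attached to a second network carry a tilde. Two networks are {\it congruent} if $\wt d=d$ and
\[
\wt V(x)=V(Sx+x_0)
\]
for a signed permutation matrix $S$ and some $x_0\in\R^d$. Our results follow from the next theorem, in which we do not assume that $\wt d=d$ or $\wt m=m$.

\begin{theorem}\label{thm1}
Let $H$ and $\wt H$ be connected networks with $\lambda_N/\wt\lambda_N\to1$. Suppose that there are a set $\mathcal S\subset\N$ of positive upper density and an injection $\pi:\mathcal S\to\N$ such that, for every $A>0$,
\[
\lambda_N-\wt\lambda_{\pi(N)}=O(N^{-A})\quad\text{as $N\to\infty$ in $\mathcal S$}.
\]
Then $H$ and $\wt H$ are congruent.
\end{theorem}

\begin{theorem}\label{thm2}
Two connected networks have the same eigenvalues, counting multiplicities, if and only if they are congruent.
\end{theorem}
\begin{proof}
Congruent networks are unitarily equivalent. For the converse, take $\mathcal S=\N$ and $\pi(N)=N$ in Theorem \ref{thm1}.
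\end{proof}

The standard example of a network is the Hamiltonian of a scalar field on a graph $G$,
\[
H_G=-\Delta+\sum_jP(x_j)+J\sum_{\{i,j\}\in G}(x_i-x_j)^2 .
\]
For $P(x)=x^4+ax^2$ it is the lattice $\phi^4$ model.

\begin{theorem}\label{thm3}
Fix a real $J\neq0$ and a real polynomial $P$ of even degree at least $4$ with positive leading coefficient. Then the spectrum of $H_G$ determines a connected simple graph $G$ with at least two vertices up to isomorphism.
\end{theorem}

Both the anharmonicity and the coupling are needed. For $P(x)=x^2$ and $J>0$, the spectrum of $H_G$ depends only on the Laplacian spectrum of $G$, which does not determine $G$. For $d=1$, the potentials $W^2+W'$ and $W^2-W'$ with $W=x^4+x$ are not congruent. They are isospectral by the Darboux transformation, since neither of $\exp(\pm\int W)$ is in $L^2(\R)$. Adding uncoupled sites gives disconnected counterexamples for every $d$.

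For one oscillator, the eigenvalues have complete asymptotic expansions by Helffer and Robert \cite{HR}. Shin \cite{Shin} computed such expansions for complex polynomial potentials, with decay prescribed in two Stokes sectors. Under a coprimality condition, which excludes the real line, he showed that $\lambda_N-\wt\lambda_N\to0$ forces the potentials to be translates of each other. That theorem is our starting point. For general smooth potentials one spectrum is not enough, as McKean and Trubowitz \cite{MT} showed.

For $d\geq2$, the uniqueness theorems for confining potentials that we know use the spectra of $-h^2\Delta+V$ as $h\to0$, together with symmetry or genericity assumptions. See Guillemin and Uribe \cite{GU}, Hezari \cite{Hez}, Datchev, Hezari and Ventura \cite{DHV}, and the recent papers \cite{Wei,Gen2}. At a fixed Planck constant, Eskin, Ralston and Trubowitz \cite{ERT} treated generic potentials on flat tori with simple length spectrum, and Popov and Topalov \cite{PT} obtained invariants of continuous isospectral deformations from KAM tori. The question answered by Theorem \ref{thm3} was raised for the quantum Ising model by Vinci et al.\ \cite{Vinci}. Smith \cite{Smith} showed that a bounded number of interacting bosons cannot distinguish all graphs.

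Most eigenvalues of \eqref{H} have an asymptotic expansion in $d$ quantum numbers. We obtain it by the usual normal form and quasimode method; compare Bambusi, Langella and Rouveyrol \cite{BLR}. The main difficulty is that the spectrum does not display the quantum numbers. We recover them by the determinant method of Bombieri and Pila \cite{BP}, organized as in Pila and Wilkie \cite{PW} and applied to approximate solutions as in Habegger \cite{Hab}. The transcendence that this method needs comes from the dense set of resonances, in the spirit of Poincar\'e's proof of non-integrability. The poles of the expansion at these resonances then yield the potential.

The plan is the following. Section \ref{s2} contains notations and the consequences of Theorem \ref{thm1}. Section \ref{s3} collects properties of a single oscillator. We construct the expansion of the eigenvalues in Section \ref{s4} and study it near resonances in Section \ref{s5}. In Section \ref{s6} we show that two networks with many common eigenvalues have the same expansion, up to a permutation and a shift of the quantum numbers. Section \ref{s7} completes the proof of Theorem \ref{thm1}.

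\section{Notations and corollaries}\label{s2}
After a translation we may, and always will, assume that
\begin{equation}\label{V}
V(x)=\sum_j\Big(c_jx_j^m+\sum_{s=2}^{m-1}a_{j,s}x_j^{m-s}\Big)+\sum_{i<j}J_{ij}x_ix_j+a_0 .
\end{equation}
For small $\e>0$ put
\[
g=m-2,\qquad \beta=\frac2{m+2},\qquad h=\e^{\frac m2+1},
\]
so that $\e=h^\beta$. The substitution $x\mapsto x/\e$ turns $\e^mH$ into
\[
H_\e=\sum_j(-h^2\partial_j^2+c_jx_j^m)+\sum_{j,s}\e^sa_{j,s}x_j^{m-s}+\e^g\sum_{i<j}J_{ij}x_ix_j+\e^ma_0 .
\]
We write $O(h^\infty)$ for a quantity that is $O(h^A)$ for every $A$.

We often regard $a_{j,s}$, $J_{ij}$, $a_0$, $h$ as indeterminates. Their {\it orders} are $s$, $g$, $m$, $\frac m2+1$, and their {\it parities} in $(\Z/2)^d$ are $se_j$, $e_i+e_j$, $0$, $0$, where the $e_j$ are the unit vectors. Order and parity extend additively to monomials. A monomial of parity $0$ is {\it even}; its value does not change when coordinates are reflected. The coefficient of a monomial $M$ in a formal series $F$ is $F[M]$. Paths have no repeated sites, and $J^\gamma$ is the product of the $J_{ij}$ along a path or cycle $\gamma$.

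Let $(I_j,\theta_j)$ be the action-angle variables of $\xi_j^2+c_jx_j^m$, with $\theta_j=0$ at the right turning point. By scaling, the energy is $\kappa c_j^\beta I_j^{m\beta}$ with $\kappa=\kappa(m)>0$, and
\[
x_j=C_jI_j^\beta f(\theta_j),\qquad f'^2=C(1-f^m),\quad f(0)=1 .
\]
The function $f$ is even, has minimal period $2\pi$, and $f(\theta+\pi)=-f(\theta)$. Hats denote Fourier coefficients and $\langle\cdot\rangle$ the mean over the angles. For $I\in(0,\infty)^d$ let
\[
\Lambda_0(I)=\kappa\sum_jc_j^\beta I_j^{m\beta},\qquad \omega=\nabla\Lambda_0 .
\]
Each $\omega_j$ is a multiple of a positive power of $I_j$, so we can use either $I$ or $\omega$ as coordinates. The gradient $\nabla$ always refers to $I$. Weyl's law reads
\begin{equation}\label{weyl}
\#\{N:\lambda_N\leq\e^{-m}\}\sim h^{-d}\,|\{I:\Lambda_0(I)<1\}| .
\end{equation}

A semialgebraic set or map has {\it complexity} at most $D$ if it is described by at most $D$ polynomials of degree at most $D$. We use the standard facts of \cite{BCR}; in particular, projections, boundaries, derivatives and suitable selections preserve bounded complexity.

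\subsection{Further inverse spectral results}
\begin{corollary}\label{cor}
If two connected networks satisfy $\lambda_N=\wt\lambda_N$ for all $N$ in a set of positive upper density, then they are congruent, and $\lambda_N=\wt\lambda_N$ for every $N$.
\end{corollary}
\begin{proof}
By \eqref{weyl}, each sequence is asymptotic to a multiple of a power of $N$. Hence $\lambda_N/\wt\lambda_N\to1$, and Theorem \ref{thm1} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
For $i\neq j$, the pair $\{i,j\}$ is an edge exactly when $\partial_i\partial_jV\neq0$. So a congruence induces an isomorphism of the graphs, and Theorem \ref{thm2} applies.
\end{proof}

\section{Properties of a single oscillator}\label{s3}
Take the real normalized eigenfunctions $\phi_0,\phi_1,\dots$ of each operator $-h^2\partial_j^2+c_jx_j^m$, with signs such that $(x\phi_n,\phi_{n+1})\geq0$. Their products form an orthonormal basis $\phi_n$, $n\in\Z_{\geq0}^d$, of $L^2(\R^d)$. Put
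\[
I(n)=h\big(n_1+\tfrac12,\dots,n_d+\tfrac12\big).
\]
For a smooth function $F(I,\theta)$, compactly supported in $I\in(0,\infty)^d$, define
\[
\Op(F)\phi_n=\sum_l\wh F\big(I(n)+\tfrac12hl,\,l\big)\,\phi_{n+l},
\]
omitting negative indices. Up to $O(h^\infty)$ this is the Weyl quantization on the torus. So $\Op(F)$ is bounded uniformly in $h$ and is self-adjoint for real $F$. Moreover $\frac\ii h(\Op F\Op G-\Op G\Op F)$ has as its asymptotic symbol the Moyal bracket
\[
[F,G]=\{F,G\}+O(h^2),\qquad \{F,G\}=\partial_IF\cdot\partial_\theta G-\partial_\theta F\cdot\partial_IG .
\]
The terms of this bracket are bidifferential operators with constant coefficients.

\begin{lemma}\label{aa}
Consider one site, and let $I=I(n)$ range over a compact subset of $(0,\infty)$. The $n$th eigenvalue has an expansion in the terms $h^lI^{m\beta-l}$, $l\geq0$, that starts with $\kappa c^\beta I^{m\beta}$. For each integer $r\geq1$,
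\[
x^r\phi_n=\Op(X^{(r)})\phi_n+O(h^\infty),\qquad X^{(r)}\sim\sum_{l\geq0}h^lI^{r\beta-l}f_{r,l}(\theta),
\]
where the expansion holds near the compact set. The $f_{r,l}$ are real and smooth and contain only harmonics congruent to $r$ modulo $2$. The leading term is $x(I,\theta)^r$.
\end{lemma}
\begin{proof}
The first claim is in \cite{HR}. For the second we use the semiclassical action-angle theorem (see \cite[Thm.~4.3]{VN} and \cite[\S\S2--3]{HS}). It provides, near a regular closed energy curve, a microlocally unitary Fourier integral operator that quantizes the action-angle map and conjugates the operator to a function of $hD_\theta$ acting on Floquet periodic functions. We may take the latter to be spanned by the $e^{\ii(n+1/2)\theta}$. These correspond to the $\phi_n$ up to phase factors and $O(h^\infty)$. By Egorov's theorem $x^r$ becomes a pseudodifferential operator with a real classical Weyl symbol and leading term $x(I,\theta)^r$.

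Since $\wh f(1)>0$, a further conjugation by $e^{\ii\varphi(hD_\theta;h)}$, with a real classical symbol $\varphi$ found order by order, makes the first harmonic of $X^{(1)}$ positive. The phase factors are then independent of $n$ up to $O(h^\infty)$, and can be dropped. Finally, $(x^r\phi_n,\phi_{n'})$ is $h^{r\beta}$ times a number independent of $h$, and it vanishes unless $n'-n\equiv r \pmod 2$. This gives the homogeneity and the parity.
\end{proof}

For $2\leq s\leq m-1$ and $r=m-s$, define
\begin{equation}\label{eta}
F_r(\theta)=\int_0^\theta(f^r-\langle f^r\rangle),\qquad \eta_s=\Big(r+1-\frac m2\Big)F_rf'-F_r'f .
\end{equation}
The function $\eta_s$ will describe the change in the motion caused by the term $x^{m-s}$. It is even, and $\eta_s(\theta+\pi)=(-1)^{s+1}\eta_s(\theta)$.

\begin{lemma}\label{four}
Let $\alpha=\frac2{m-2}$ and $\sigma=\frac\pi2\tan\frac\pi m$. There are non-zero constants $C$, $C_s$ such that
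\[
\wh f(n)\sim Cn^{\alpha-1}e^{-\sigma n}\quad\text{as $n\to\infty$ through odd integers,}
\]
and, if $s$ is odd or $s=\frac m2+1$,
\[
\wh\eta_s(n)\sim C_sn^{\alpha}e^{-\sigma n}\quad\text{as $n\to\infty$ with $n\equiv s+1\pmod2$.}
\]
\end{lemma}
\begin{proof}
The inverse of $f$ is $\frac\pi2-\mathrm{const}\cdot\int_0^x(1-t^m)^{-1/2}dt$. By the Schwarz--Christoffel formula it maps the plane, slit radially outwards from the $m$th roots of unity, onto a regular $m$-gon. Two of its sides are $[-\ii\sigma,\ii\sigma]$ and $\pi+[-\ii\sigma,\ii\sigma]$, and its vertices correspond to $x=\infty$. Hence the only singularities of $f$ in $|\operatorname{Im}\theta|\leq\sigma$ are $\pm\ii\sigma+\pi\Z$. At $\ii\sigma$, $f$ has a convergent Puiseux expansion that starts with a multiple of $(\theta-\ii\sigma)^{-\alpha}$. Singularity analysis \cite[Ch.~VI]{FS} in the variable $e^{-\ii\theta}$ gives the first formula, since the two singularities in a period contribute equally for odd $n$.

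The second formula follows in the same way once we know that $\eta_s/f'$ has a finite non-zero limit at $\ii\sigma$. For $s=\frac m2+1$ this is clear, because $\eta_s=\langle f^r\rangle f-f^{m/2}$. Let $s$ be odd. On the segment from $0$ to $\ii\sigma$, with $x=f(\theta)>1$,
\[
\frac{\eta_s}{\sqrt{x^m-1}}=\Big(r+1-\frac m2\Big)\int_1^x\frac{t^r\,dt}{\sqrt{t^m-1}}-\frac{x^{r+1}}{\sqrt{x^m-1}} .
\]
The derivative of the right side is $\frac m2x^r(x^m-1)^{-3/2}$. So it has the same limit as $x\to\infty$ in every direction, namely the finite part of the integral of this derivative over $(1,\infty)$. This is
\[
\tfrac12B\Big(-\tfrac12,\,\tfrac32-\tfrac{r+1}m\Big)=-\sqrt\pi\,\frac{\Gamma(\frac32-\frac{r+1}m)}{\Gamma(1-\frac{r+1}m)}\neq0.\qedhere
\]
\end{proof}

\section{Asymptotics of the eigenvalues}\label{s4}
Let $k\in\Z^d$ be primitive or zero. A real vector $\omega$ is {\it $k$-Diophantine} if, for some $\delta,\tau>0$,
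\begin{equation}\label{dio}
|l\cdot\omega|\geq\delta|l|^{-\tau}\quad\text{for all }l\in\Z^d\setminus\Z k .
\end{equation}
Let $\cB_k$ be the linear span of the series
\begin{equation}\label{B}
I^\varrho\sum_{l_1,\dots,l_r\in\Z^d\setminus\Z k}\frac{C(l_1,\dots,l_r)}{(l_1\cdot\omega)\cdots(l_r\cdot\omega)},\qquad r\geq0,\quad\varrho\in\beta\Z^d,
\end{equation}
where $C$ decreases faster than any power. They converge at $k$-Diophantine points, and $\cB_k$ is closed under products and termwise differentiation. For $k=0$ we drop $k$ from the notation.

Let $v$ be a Diophantine vector and $F\in\cB_k$. Since $|l\cdot(\omega^0+zv)|\geq|l\cdot v|\operatorname{Im}z$, the function $F(\omega^0+zv)$ is holomorphic in the half-strip
\begin{equation}\label{strip}
\operatorname{Im}z>0,\qquad\omega^0+(\operatorname{Re}z)v\in(0,\infty)^d .
\end{equation}
If $z$ tends non-tangentially to a real $t$, then $|l\cdot(\omega^0+zv)|\geq c|l\cdot(\omega^0+tv)|$. So by dominated convergence the non-tangential limit is $F(\omega^0+tv)$ whenever this point is $k$-Diophantine. This is the case for almost every $t$.

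\begin{lemma}\label{uniq}
If $F\in\cB_k$ vanishes on a set of positive measure, then $F$ and its termwise derivatives vanish at every $k$-Diophantine point.
\end{lemma}
\begin{proof}
Let $\omega^0$ be such a point. By polar coordinates, for a set of Diophantine directions $v$ of positive measure, the line $\omega^0+\R v$ meets the zero set in positive measure. A holomorphic function with non-tangential limit $0$ on a boundary set of positive measure is zero (the Lusin--Privalov theorem \cite[Ch.~III]{Koosis}). So $F=0$ in \eqref{strip}. Letting $z\to0$, we see that $F$ and its derivatives of all orders in these directions vanish at $\omega^0$.
\end{proof}

By a {\it symbol} we now mean a linear combination of series like \eqref{B} with $k=0$, with an additional summation over $l_0\in\Z^d$ and a factor $e^{\ii l_0\cdot\theta}$, where $C$ decreases rapidly in $l_0$ too. Lemma \ref{aa} represents $H_\e$ by a formal series $\mathcal H=\Lambda_0+\cdots$ in the indeterminates of Section \ref{s2}, whose coefficients are symbols. Since $\{G,\Lambda_0\}=-\omega\cdot\partial_\theta G$, we can remove the non-zero harmonics by induction on the order. This gives a real formal series $G$ without constant term such that
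\[
\Lambda:=e^{\ad G}\mathcal H,\qquad\ad G=[G,\cdot\,],
\]
does not depend on $\theta$.

The series $\Lambda$ does not depend on the way the harmonics are removed. Indeed, the maps $e^{\ad G}$ form a group. If $\Lambda$ and $e^{\ad G}\Lambda$ are both independent of $\theta$, then looking at the lowest $\theta$-dependent term of $G$ shows that there is none, and so $[G,\Lambda]=0$.

Brackets add harmonics, so the harmonics that accompany a monomial are congruent to its parity. Thus $\Lambda$ contains only even monomials $M$. The coefficients $\Lambda[M]\in\cB$ are real and depend only on $m$ and the $c_j$. Substituting $\e^sa_{j,s}$, $\e^gJ_{ij}$, $\e^ma_0$ and $\e^{m/2+1}$ for the indeterminates, we get
\[
\Lambda(I,\e)=\sum_{s\geq0}\e^s\Lambda_s(I),\qquad\Lambda_s\in\cB .
\]

Fix $\delta,\tau$ and a compact cube $[C^{-1},C]^d$. Let $\cD$ be the set of $I$ in the cube at which \eqref{dio} holds with $k=0$.

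\begin{theorem}\label{asym}
There is a smooth compactly supported function $L(I,\e)$ whose Taylor coefficients at $\e=0$ agree on $\cD$ with the $\Lambda_s$, together with all derivatives, and which has the following property. For small $\e$, the $n$ with $\operatorname{dist}(I(n),\cD)\leq dh$ can be assigned distinct indices $N(n)$ so that, uniformly,
\[
\e^m\lambda_{N(n)}=L(I(n),\e)+O(h^\infty).
\]
\end{theorem}
\begin{proof}
Let $\psi(t)$ be smooth and even, equal to $0$ near $0$ and to $1$ for $|t|\geq\frac12$. In $G$ and $\Lambda$, replace each $1/(l\cdot\omega)$ by $\psi(\delta^{-1}|l|^\tau\,l\cdot\omega)/(l\cdot\omega)$. The coefficients become smooth and keep their derivatives on $\cD$. Cut them off away from the cube and sum in $\e$ by Borel's lemma. This gives smooth functions $G=O(\e)$ and $L$. Do the same for $\mathcal H$, with a cut-off equal to $1$ near the support of $G$.

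Let $U=\exp(-\frac\ii h\Op G)$. Since $U$ is unitary, Taylor's formula shows that $U^*\Op(\mathcal H)U$ has the asymptotic symbol $e^{\ad G}\mathcal H$. The Taylor coefficients of $e^{\ad G}\mathcal H-L$ vanish to infinite order on $\cD$. Hence, for our $n$,
\[
\Op(\mathcal H)U\phi_n=L(I(n),\e)U\phi_n+O(h^\infty).
\]
The vector $U\phi_n$ is a combination of $\phi_{n'}$ with $|n'|=O(1/h)$, and its coefficients are $O(h^\infty)$ unless $I(n')$ is near the support of $G$ or the cube. So Lemma \ref{aa} lets us replace $\Op(\mathcal H)$ by $H_\e$.

The $U\phi_n$ are $O(h^{-d})$ orthonormal vectors. Therefore a self-adjoint perturbation of $H_\e$ of norm $O(h^\infty)$ has them as exact eigenvectors, with the eigenvalues $L(I(n),\e)$. The min-max principle finishes the proof.
\end{proof}

\section{Asymptotics of $\Lambda$ near a resonance}\label{s5}
Fix two sites $i\neq j$ and coprime positive integers $p,q$. Put
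\[
k=pe_i-qe_j,\qquad\zeta=k\cdot\omega,\qquad\partial_k=k\cdot\nabla .
\]
Note that $\partial_k\zeta>0$. On the resonance $\zeta=0$ we write $\nu=p\omega_i=q\omega_j$.

We compute $\Lambda$ in three stages. First we normalize each site separately. This turns $\mathcal H$ into $E(I)+\sum J_{uu'}X_uX_{u'}$, where $X_u$ involves the site $u$ only. At $h=0$, and up to terms quadratic in the $a_{u,s}$,
\begin{equation}\label{first}
E=\Lambda_0+a_0+\sum_{u,s}a_{u,s}\langle x_u^{m-s}\rangle,\qquad X_u=x_u+\sum_sa_{u,s}y_{u,s}.
\end{equation}
The generator that removes $x^r-\langle x^r\rangle$, where $r=m-s$, is a multiple of $I^{\beta(r+1-m/2)}F_r(\theta)$. Its Poisson bracket with $x$ is $y_{u,s}$. So by \eqref{eta}, $y_{u,s}$ is a non-zero multiple of $I_u^{\beta(1-s)}\eta_s(\theta_u)$.

Second, we remove the harmonics outside $\Z k$. The result is
\[
\Gamma_0+\Gamma,\qquad\Gamma=\sum_{l\in\Z\setminus\{0\}}\Gamma_l(I)e^{\ii lk\cdot\theta},
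\]
where every $\Gamma_l$, $l\in\Z$, has its coefficients in $\cB_k$. Third, we remove $\Gamma$. Here the only divisor is $\zeta$. We write $\Lambda=\Gamma_0+R$, and define
\[
\chi_u(z)=\sum_{n\in\Z}n\,\partial_{I_u}\frac{\wh x_u(n)^2}{z-n\omega_u}=\chi_u(-z).
\]

\begin{lemma}\label{res}
{\rm (i)} Every monomial in $\Gamma_l$, $l\ne0$, has parity $lk$ and is divisible by $J^\gamma$ for some path $\gamma$ from $i$ to $j$.

{\rm (ii)} $R$ is at least quadratic in $\Gamma$. So every monomial in $R$ has the form
\begin{equation}\label{form}
M=J^\gamma J^{\gamma'}M',
\end{equation}
with paths $\gamma,\gamma'$ from $i$ to $j$ and $M'$ even. The coefficient $R[M]$ depends only on the sites that occur in the couplings of $M$. At $h=0$,
\begin{equation}\label{R}
R=-\frac12\partial_k\frac{\langle\Gamma^2\rangle}{\partial_k\Gamma_0}+\frac16\partial_k\Big(\frac1{\partial_k\Gamma_0}\partial_k\frac{\langle\Gamma^3\rangle}{\partial_k\Gamma_0}\Big)+O(\Gamma^4).
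\end{equation}

{\rm (iii)} Let $\gamma$ be a path from $i$ to $j$ and $l\neq0$. At $k$-Diophantine points with $\zeta=0$,
\begin{equation}\label{path}
\Gamma_l[J^\gamma]=\wh x_i(lp)\,\wh x_j(lq)\prod_u\chi_u(l\nu),
\end{equation}
where $u$ runs over the interior sites of $\gamma$. If $J^\gamma$ is multiplied by $a_{i,s}$, by $a_{j,s'}$, or by both, with $s,s'$ odd, then \eqref{path} holds with $y_{i,s}$, $y_{j,s'}$, or both in place of $x_i$, $x_j$.
\end{lemma}
\begin{proof}
Symbols that involve disjoint sets of sites commute, and the divisors introduce no new sites. By induction, the couplings in each term of each stage form a connected graph, and a term with couplings involves only their sites. This proves (i) and the claim on $R[M]$.

The terms of the third stage that are linear in $\Gamma$ have non-zero harmonics, so they do not contribute to $\Lambda$. At $h=0$ this stage is a problem with one degree of freedom, and $\Lambda$ is the energy as a function of the action. Let $P$ be a coordinate with $\partial/\partial P=\partial_k$, and let $P_0(E)$ solve $\Gamma_0=E$. By Lagrange inversion, the solution of $\Gamma_0+\Gamma=E$ has the mean
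\[
P_0+\tfrac12\partial_E\big(\langle\Gamma^2\rangle P_0'\big)-\tfrac16\partial_E^2\big(\langle\Gamma^3\rangle P_0'\big)+O(\Gamma^4).
\]
This is the action, and solving for $E$ gives \eqref{R}.

For (iii), let $\gamma$ have the sites $u_0=i,u_1,\dots,u_r=j$. Only subpaths of $\gamma$ take part. Every bracket that does not involve $\Lambda_0$ joins two subpaths at a common end. That site is not touched again, so its harmonic must then be zero. We can therefore fix integers $n_0=lp,n_1,\dots,n_r=lq$ and keep from the $t$th edge only the harmonic $n_{t-1}e_{u_{t-1}}-n_te_{u_t}$. In one degree of freedom,
\[
\{F(I)e^{-\ii n\theta},G(I)e^{\ii n\theta}\}=\ii n\,\partial_I(FG).
\]
The operator $n_t\partial_{I_{u_t}}$ that arises at $u_t$ commutes with all later steps. Take out these operators and the Fourier coefficients. What remains is the same normal form procedure for the matrix with diagonal entries $E_t=n_t\omega_{u_t}$, $0\leq t\leq r$, and with ones just above the diagonal; the bracket is $\ii$ times the commutator.

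Thus a unipotent upper triangular conjugation removes every off-diagonal entry except the corner. When $E_0=E_r=l\nu$, comparing the double poles at $l\nu$ of the two resolvents shows that the corner entry is $\prod_{0<t<r}(l\nu-E_t)^{-1}$. Summing over the $n_t$ gives \eqref{path}. The last claim holds because $E$ has no terms linear in an $a_{u,s}$ with $s$ odd and no terms that mix two sites.
\end{proof}

The terms of $\Lambda$ with at most one coupling are $E+\sum J_{uu'}\langle X_u\rangle\langle X_{u'}\rangle$. Also, an even monomial that contains a coupling has order at least $\min(2g,g+6)$. Consequently
\begin{equation}\label{low}
\begin{aligned}
&\Lambda_s\text{ is a finite sum of terms }CI^\varrho&&\text{for }s<2g,\\
&\Lambda_s=\textstyle\sum_ue_{u,s}I_u^{\beta(m-s)}\text{ with constants }e_{u,s}&&\text{for }s\leq m/2 .
\end{aligned}
\end{equation}
Up to a finite sum of terms $CI^\varrho$, the next coefficient is
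\[
\Lambda_{2g}=-\frac12\sum_{u<u'}J_{uu'}^2\sum_{l=l_ue_u+l_{u'}e_{u'}}\partial_l\frac{\wh x_u(l_u)^2\,\wh x_{u'}(l_{u'})^2}{l\cdot\omega},
\]
where $l_u,l_{u'}$ are odd. Let $\omega^0$ lie on $\zeta=0$ and on no other resonance, and let $z\to0$ vertically in \eqref{strip}. Dominated convergence gives
\begin{equation}\label{pole}
\zeta^2\Lambda_{2g}\to J_{ij}^2\,(\partial_k\zeta)\sum_{l\geq1}\wh x_i(lp)^2\,\wh x_j(lq)^2 .
\end{equation}
In the same way, the leading pole of a derivative of $\Lambda_{2g}$ is found by differentiating $\zeta^{-2}$. By Lemma \ref{four} the limit is non-zero if $J_{ij}\ne0$ and $p,q$ are large and odd.

We now use these poles to show that $L$ is not an approximate first integral of an algebraic vector field.

\begin{proposition}\label{trans}
Let $H$ be connected. For every $D$ there is a non-zero $\Phi_D\in\cB$ with the following property. Let $\cK\subset\cD$ be a compact set on which $\Phi_D$ has no zeros, and let $B\geq1$. Then there is $A$ such that, for each $c>0$ and all small $h$, no semialgebraic unit vector field $\xi$ of complexity at most $D$ satisfies
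\begin{equation}\label{approx}
|\xi(I)\cdot\nabla L(I,\e)|\leq h^A
\end{equation}
on a subset of relative measure $c$ of a ball of radius $h^B$ whose center is within $dh$ of $\cK$.
\end{proposition}
\begin{proof}
Fix a Diophantine vector $v$ and an integer $D_1$, to be chosen in terms of $D$. Call a non-zero polynomial $Q(z,U)$, $U\in\C^d$, {\it split} if it has degree at most $D_1$ in $z$ and is, for each $z$, a product of $D_1$ linear forms in $U$ (zero is allowed). The split polynomials form a projective variety.

By elimination theory, for each $K$ there are polynomials $\Psi$ in the first $K$ coefficients of a series $U(z)$ that all vanish if and only if $Q(z,U(z))=O(z^K)$ for some split $Q$. This equivalence holds over every algebraically closed field containing $\C$. Substituting for $U$ the Taylor series of $\nabla\Lambda$ along $\omega+zv$ turns each $\Psi$ into an element of $\cB[[\e]]$.

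{\it Step 1: one of these elements is non-zero.} Suppose not. Choose a line in the direction $v$ on which no ratio $\omega_i/\omega_j$ is constant and which never meets two resonances at once. The variable $z$ and the components of the $\nabla\Lambda_s$ generate a $\C$-algebra $\mathcal A$ of holomorphic functions in \eqref{strip}. It has a countable basis. The Wronskians of finitely many basis elements are non-zero, so their boundary values are non-zero almost everywhere. Hence we can place $z=0$ at a Diophantine point at which no non-zero element of $\mathcal A$ has a zero Taylor series.

Over the field of Puiseux series in $\e$, the split $Q$ with $Q(z,\nabla\Lambda)=O(z^K)$ form a decreasing sequence of non-empty varieties. The sequence stabilizes, so one $Q$ works for all $K$. The coefficient of each power of $\e$ in $Q(z,\nabla\Lambda)$ lies in $\mathcal A$ and has a zero Taylor series. Thus $Q(z,\nabla\Lambda)=0$.

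Now $Q$ factors into linear forms over the field of Puiseux series in $\e$ whose coefficients are algebraic functions of $z$. So $\xi\cdot\nabla\Lambda=0$ for a vector $\xi$ over this field, and we may assume that its leading term is $\xi^0(z)\e^0\neq0$. By \eqref{low}, the coefficients of $\e^0$ and $\e^{2g}$ show that
\[
\xi^0\cdot\omega=0\qquad\text{and}\qquad\xi^0\cdot\nabla\Lambda_{2g}\ \text{ is algebraic in }z .
\]
Choose a real interval near which these algebraic functions are holomorphic. Let $\{i,j\}$ be an edge. The resonances $p\omega_i=q\omega_j$ with large odd $p,q$ are dense in the interval. At each of them $\nabla\Lambda_{2g}$ has a triple pole in the direction $\nabla\zeta$, by \eqref{pole}. So $\xi^0\cdot\nabla\zeta=0$ there, that is, $\xi^0_i/I_i=\xi^0_j/I_j$. This then holds on the whole interval. As the graph is connected, $\xi^0$ is a multiple of $I$. This contradicts $I\cdot\omega=m\beta\Lambda_0\neq0$.

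{\it Step 2.} Fix $K$ and $\Psi$ as in Step 1, and let $\e^s\Phi_D$ be the leading term of the resulting series. Its lower coefficients vanish with all derivatives, by Lemma \ref{uniq}. So at points within $O(h)$ of $\cK$, the value of $\Psi$ on the Taylor coefficients of $\nabla L$ has modulus at least $c_1\e^s$.

Suppose that \eqref{approx} holds. By Fubini's theorem, it holds on a set of measure at least $c_2h^B$ in some segment $\omega'+zv$, $|z|\leq Ch^B$, with $\omega'$ a point of the ball. Shrinking this set by a bounded factor, we may assume that $\xi$ is given on it by one branch of an algebraic function of $z$, of degree bounded in terms of $D$. Multiply the conjugates of $\xi(z)\cdot U$, clear denominators, and multiply by a power of $U_1$. If $D_1$ is large in terms of $D$, we get a split $Q$ that is divisible by $\xi(z)\cdot U$ for each $z$ in the set. Normalize $\|Q\|=1$.

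Since $|\xi|=1$, the quotients are bounded, and $Q(z,\nabla L)=O(h^A)$ on the set. This function of $z$ has bounded derivatives. Remez's inequality, applied to its Taylor polynomial of degree $\lceil A\rceil$, shows that its first $K$ Taylor coefficients are $O(h^{A-BK})$. Apply the \L ojasiewicz inequality on the compact set of normalized split $Q$ and bounded coefficients. It gives $\Psi=O(h^{c_3(A-BK)})$, with $c_3>0$ independent of $A$. For large $A$ this contradicts the lower bound.
\end{proof}

\section{Relation between common eigenvalues and lattice points}\label{s6}
In this section we prove the following theorem.

\begin{theorem}\label{label}
Under the hypotheses of Theorem \ref{thm1}, $\wt d=d$ and $\wt m=m$. After a permutation of the sites of $\wt H$, we have $\wt c_j=c_j$ for all $j$, and there is $b\in\Z^d$ such that
\begin{equation}\label{ident}
\Lambda(I,\e)=\wt\Lambda(I+hb,\e)\quad\text{in }\cB[[\e]].
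\end{equation}
\end{theorem}

Since $\pi(N)\sim N$, the hypotheses are symmetric, and we assume $\wt d\leq d$. Use a common energy $\e^{-m}=\wt\e^{-\wt m}$. By \eqref{weyl}, $h^d=\wt h^{\wt d}$ and the two Weyl volumes agree. Along a sequence $h\to0$, at least $2ch^{-d}$ indices $N\in\mathcal S$ have $\lambda_N\leq\e^{-m}$. From now on $h$ belongs to this sequence.

Choose the same $\delta,\tau,C$ for both networks, so that $\cD$ and $\wt\cD$ fill $\{\Lambda_0<1\}$ and $\{\wt\Lambda_0<1\}$ up to sets of measure less than $c/4$. Below we meet countably many functions that are determined by $V$ and $\wt V$ and are non-zero almost everywhere; the $\Phi_D$ are among them. Choose a compact set $\cK\subset\cD\cap\{\Lambda_0<1\}$ that avoids all their zeros and still fills $\{\Lambda_0<1\}$ up to measure less than $c/4$.

At least $h^{-d}|\cK|$ points $I(n)$ lie within $dh$ of $\cK$, and similarly for $\wt H$. So Theorem \ref{asym} and \eqref{weyl} give a set $X$ of at least $ch^{-d}$ pairs $(I,\wt I)=(I(n),\wt I(\wt n))$ such that
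\begin{equation}\label{match}
L(I,\e)-\wt L(\wt I,\wt\e)=O(h^\infty).
\end{equation}
Here the $n$ are distinct, the $\wt n$ are distinct, $I$ is within $dh$ of $\cK$, and $\wt I$ is within $dh$ of $\wt\cD$. We will omit $\e$ and $\wt\e$ from $L$ and $\wt L$.

\begin{lemma}\label{det}
Given $d$ and $\eta>0$, there are $D'$ and $B\geq1$ with the following property. Let $2\leq r\leq2d$, and let $Z\subset[-C,C]^r$ be semialgebraic of dimension less than $r$ and complexity at most $C$. Let $h^d\leq h_1,\dots,h_r\leq1$. Then the points of $\prod_l\frac12h_l\Z$ within $2h^B$ of $Z$ lie on $O(h^{-\eta})$ hypersurfaces of degree at most $D'$. Only the implied constant depends on $C$.
\end{lemma}
\begin{proof}
This is the argument of \cite{BP,PW}. By the Yomdin--Gromov theorem \cite{Gromov,PW}, $Z$ is covered by boundedly many images of the unit $(r-1)$-cube under maps whose derivatives are bounded up to any prescribed order. Cut the cubes into cubes of side $\rho=h^{\eta/r}$. This gives $O(h^{-\eta})$ pieces.

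Evaluate the $\binom{D'+r}r$ monomials of degree at most $D'$ at equally many grid points near one piece, and take the determinant. Moving the points onto the piece changes it by $O(h^B)$. Taylor expansion in $r-1$ variables then bounds it by $O(\rho^e+h^B)$, where $e\geq c_r(D')^{r+r/(r-1)}$. If it is non-zero, it is at least a constant times $h^{e'}$, where $e'=dD'\binom{D'+r}r$. Since $r/(r-1)>1$, we can choose $D'$ with $e\eta/r>e'$, and then $B>e'$. For small $h$ all these determinants vanish. So the grid points near one piece lie on one hypersurface.
\end{proof}

\begin{lemma}\label{variety}
For every $\eta>0$ there is $D$ such that, for small $h$, some irreducible variety $Y\subset\C^{d+\wt d}$ of dimension at most $\wt d$ and degree at most $D$ contains at least $h^{\eta-d}$ points of $X$.
\end{lemma}
\begin{proof}
We prove the statement with a dimension bound $r$ in place of $\wt d$, by descending induction on $r$. It is clear for $r=d+\wt d$. Suppose that it holds for some $r>\wt d$ and all $\eta$. Take a small $\eta$ and the corresponding $D$ and $Y$. We may assume $\dim Y=r$.

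The variety $Y$ dominates the first factor $\C^d$, since a hypersurface of bounded degree contains only $O(h^{1-d})$ of our points $I(n)$. So $r\geq d$, and we can choose $r-d$ of the coordinates of $\wt I$, denoted by $t$, such that $\varpi=(I,t):Y\to\C^r$ is dominant. The number of the remaining coordinates of $\wt I$ is $d+\wt d-r<d$.

Take $D'$ and $B$ from Lemma \ref{det}, and then let $A$ be large. Keep only the points of $X\cap Y$ in the most populated cube of side $h^\eta$. On that cube, approximate $L$ and $\wt L$ within $h^A$ in $C^1$ by Taylor polynomials $L_1$ and $\wt L_1$. Let $Z$ be the set of real points of $Y$ in the cube with
\[
|L_1(I)-\wt L_1(\wt I)|\leq3h^A .
\]
Its complexity is bounded independently of $h$, and it contains our points by \eqref{match}.

We claim that the image under $\varpi$ of each of our points is within $2h^B$ of the boundary of $\varpi(Z)$. Otherwise $\varpi(Z)$ contains the ball of radius $2h^B$ about such an image. Fix a generic $t$ near the center. Over a ball of radius $h^B$ in the variable $I$, choose a semialgebraic section $\wt I=\varphi(I)$ of $Z$ with this value of $t$. The function $F=L_1-\wt L_1\circ\varphi$ is $O(h^A)$ and has boundedly many monotone pieces on each line. Integrating $|\partial_jF|$ along coordinate lines, we get $|\nabla F|=O(h^{A-B})$ on half of the ball.

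Almost everywhere, $\varphi$ is locally one of at most $D$ branches of $\varpi^{-1}$, and $d\varphi$ has rank less than $d$. On each branch choose a unit vector $\xi$ in the kernel of its differential, semialgebraically. This choice involves only $Y$ and $t$, so its complexity is bounded in terms of $D$ and does not depend on $A$. For the branch followed by $\varphi$ we have $\xi\cdot\nabla F=\xi\cdot\nabla L_1$. Hence one of these vector fields satisfies $\xi\cdot\nabla L=O(h^{A-B})$ on a fixed proportion of the ball. For large $A$ this contradicts Proposition \ref{trans}, and the claim is proved.

Apply Lemma \ref{det} to the boundary of $\varpi(Z)$. One hypersurface of degree at most $D'$ contains the images of at least $h^{(2d+3)\eta-d}$ of our points. Its preimage is a proper subvariety of $Y$. By B\'ezout's theorem it has boundedly many components, of bounded degree. Since $\eta$ was arbitrary, the statement holds for $r-1$.
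\end{proof}

\begin{proof}[Proof of Theorem \ref{label}]
Take $Y$ from Lemma \ref{variety} with $\eta<\beta/2$. Since $Y$ dominates $\C^d$, we have $\wt d=d=\dim Y$. Hence $\wt m=m$ and $\wt h=h$.

{\it Step 1: $Y$ is linear.} By Pila's theorem \cite{Pila}, an irreducible affine variety of dimension $d$ and degree $e$ has $O(R^{d-1+1/e+\eta})$ integer points of size at most $R$, uniformly in its coefficients. So $Y$ has degree $1$. As it dominates both factors, it is the graph of an invertible affine map $\varphi$. Let $T$ be the linear part of $\varphi$.

The points $(n,\wt n)$ of $X\cap Y$ span a $d$-dimensional affine space and lie in a ball of radius $O(1/h)$. There are at least $h^{\eta-d}$ of them. So the lattice of integer points in the graph of $T$ has rank $d$ and covolume $O(h^{-\eta})$. The covolume is the length of the integral Pl\"ucker vector of the lattice, and the entries of $T$ are ratios of Pl\"ucker coordinates. Thus
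\begin{equation}\label{height}
\text{the entries of $T$ are ratios of integers of size $O(h^{-\eta})$.}
\end{equation}

{\it Step 2: derivatives.} Let $F=L-\wt L\circ\varphi$. Some cube of side $h^{1/2}$ contains at least $c'h^{\eta-d/2}$ of the points $I(n)$ that come from $X\cap Y$. On it, $F$ differs from its Taylor polynomial of degree $K$ by $O(h^{K(1/2-\eta)})$. By \eqref{match}, the polynomial has this size at all these points. By Davenport's lemma \cite{Dav}, it has this size on a subset of relative measure at least $c''h^\eta$. The Remez inequality in several variables \cite{BG} bounds it on the whole cube by $O(h^{K(1/2-2\eta)})$.

Since $K$ is arbitrary, Markov's inequality shows that every derivative of $F$ is $O(h^\infty)$ at one of our points $I^h$. Pass to a subsequence along which $I^h\to I^*\in\cK$. All the estimates below are at $I^h$.

{\it Step 3: $T$ is diagonal.} Up to $O(\e)$, the second and third derivatives of $L$ and $\wt L$ are diagonal tensors whose diagonal entries are bounded and bounded away from zero. The Hessians are positive definite and satisfy $L''=T^{\top}\wt L''T+O(h^\infty)$. So $T$ and $T^{-1}$ are bounded. For a bounded vector $y$ we also get
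\[
T(L'')^{-1}L'''(y)=(\wt L'')^{-1}\wt L'''(Ty)\,T+O(h^\infty).
\]
Choose $y$ so that $(L'')^{-1}L'''(y)=\operatorname{diag}(1,\dots,d)+O(\e)$. Then in each row of $T$ all entries but one are $O(\e)$. By \eqref{height} these entries vanish. After passing to a subsequence and permuting the sites of $\wt H$, $T$ is diagonal.

With $\wt I=\varphi(I)$, the first and second derivatives of $F$ give
\[
\omega_j(I_j)=T_{jj}\wt\omega_j(\wt I_j)+O(\e),\qquad\omega_j'(I_j)=T_{jj}^2\wt\omega_j'(\wt I_j)+O(\e).
\]
Hence $\wt I_j=T_{jj}I_j+O(\e)$ and $T_{jj}=\mu_j+O(\e)$, where $\mu_j=(c_j/\wt c_j)^{1/m}$. So the coefficients of $\varphi$ are within $O(\e)$ of those of $I\mapsto\mu I=(\mu_jI_j)_j$.

{\it Step 4: $T$ is the identity.} Let $\{i,j\}$ be an edge of $H$. By \eqref{low} and Taylor's formula, the functions $\Lambda_s$ and $\wt\Lambda_s\circ\varphi$ with $s<2g$ are, up to $O(\e^{2g+1})$, linear combinations of a fixed finite list of monomials $I^\varrho$. The operator $\mathcal L=\prod_\varrho(I_i\partial_{I_i}-\varrho_i)$ annihilates the list. Since $\mathcal LF=O(h^\infty)$, the function
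\begin{equation}\label{Lfun}
\mathcal L\big(\Lambda_{2g}(I)-\wt\Lambda_{2g}(\mu I)\big)
\end{equation}
vanishes at $I^*$.

Suppose that $\mu_i\neq\mu_j$. We show that \eqref{Lfun} is then non-zero almost everywhere. Take large primes $p<q<2p$, and a generic point $\omega^0$ with $p\omega_i^0=q\omega_j^0$ in a fixed compact set. By \eqref{pole} and Lemma \ref{four}, the double pole of $\Lambda_{2g}$ there has size $e^{-2\sigma(p+q)}$, up to powers of $p$. The frequencies of $\wt H$ at $\mu I$ are $\omega_u/\mu_u$. If $\mu_i/\mu_j$ is irrational, then $\zeta^2\wt\Lambda_{2g}(\mu I)\to0$. If $\mu_i/\mu_j=p'/q'\ne1$ in lowest terms, the limit is at most $e^{-2\sigma(pp'+qq')}$, up to powers of $p$. In both cases the leading poles in \eqref{Lfun} do not cancel. The proof of Lemma \ref{uniq}, with $v$ and $(v_u/\mu_u)_u$ both Diophantine, now shows that \eqref{Lfun} cannot vanish on a set of positive measure.

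Thus \eqref{Lfun} is one of the functions whose zeros $\cK$ avoids, and we have a contradiction. So $\mu_i=\mu_j$ on every edge, and all $\mu_j$ are equal. The equality of the Weyl volumes gives $\prod\mu_j=1$. Hence $\mu_j=1$ and $\wt c_j=c_j$. By \eqref{height}, $T$ is the identity, and $\varphi(I)=I+hb$ with $b\in\Z^d$ and $hb=O(\e)$.

{\it Step 5: $b$ is bounded.} Fix $j$. If $s\leq m/2$ were the first index with $e_{j,s}\neq\wt e_{j,s}$ in \eqref{low}, then the first two derivatives of
\[
\e^s(e_{j,s}-\wt e_{j,s})I_j^{\beta(m-s)}-hb_j\omega_j(I_j)
\]
would be $o(\e^s+h|b_j|)$. This is impossible, since the exponents $\beta(m-s)$ and $m\beta-1$ are distinct and non-zero. So there is no such $s$, and $\partial_jF=O(h^\infty)$ gives $hb_j=O(h)$.

Along a subsequence, $b$ is constant. If \eqref{ident} failed, the first non-zero coefficient of the difference of its two sides would vanish at $I^*$, because $F=O(h^\infty)$. This coefficient is non-zero almost everywhere by Lemma \ref{uniq}. There are only countably many choices of the permutation and of $b$, so the choice of $\cK$ excludes this.
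\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{s7}
By Theorem \ref{label}, it remains to prove the following.

\begin{theorem}\label{recover}
Let $V$ and $\wt V$ have the form \eqref{V}, with the same $d$, $m$ and $c_j$, and let $H$ be connected. If \eqref{ident} holds, then $b=0$ and $\wt V(x)=V(\pm x_1,\dots,\pm x_d)$ for some choice of signs.
\end{theorem}

Introduce even indeterminates $t_1,\dots,t_d$ of order $\frac m2+1$, and replace $I$ by $I+t$ in all the series of Section \ref{s5}. A monomial $M$ has a value for $H$, where $t=0$, and a value for $\wt H$, where $t=b$. In both we set $h=1$. Let $\delta M$ be the second value minus the first. Call an even monomial {\it bad} if $\delta M\neq0$. Then \eqref{ident} says that
\begin{equation}\label{ident2}
\sum_{\ord M=w}\delta M\,\Lambda[M]=0\quad\text{for every }w .
\end{equation}

Regard $a_{u,s}$ with $s$ odd as an edge from $u$ to an extra vertex. A graph with even degrees splits into cycles. So every even monomial is a product of monomials of four types:
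\begin{itemize}
\item[(A)] one even indeterminate;
\item[(B)] $a_{u,s}a_{u,s'}$ with $s,s'$ odd;
\item[(C)] $a_{u,s}J^\gamma a_{u',s'}$ with $s,s'$ odd and $\gamma$ a path from $u$ to $u'\neq u$;
\item[(D)] $J_{ij}^2$, or $J^\gamma$ with $\gamma$ a cycle.
\end{itemize}
A bad monomial has a bad factor of one of these types. Monomials of type (C) have order at least $m+4$.

We test \eqref{ident2} at resonances. Since $\Gamma_0$ has its coefficients in $\cB_k$, Lemma \ref{uniq} gives the following principle. Suppose that
\begin{equation}\label{test}
\sum_{\ord M=w}\delta M\,R[M],
\end{equation}
or a derivative of it, equals $F/\zeta^r$ with $F\in\cB_k$ and $r\geq1$. Then $F$ vanishes at every $k$-Diophantine point with $\zeta=0$.

We use these points. Fix an odd $q$ with $\wh f(q)\neq0$ and $\wh\eta_s(2q)\neq0$ for all odd $s$. Given $i$ and $j$, fix a Diophantine vector $(\nu,(\omega_u)_{u\neq i,j})$ with positive entries, outside a set of measure zero. Put $\omega_i=\nu/p$ and $\omega_j=\nu/q$, where $p\to\infty$ is prime to $q$. These points are $k$-Diophantine.

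The numbers $\chi_u(l\nu)$ and $\partial_{I_u}\chi_u(l\nu)$ do not depend on $p$ and grow at most polynomially in $l$. So by Lemma \ref{four}, in each of the sums below the terms with the smallest harmonics dominate as $p\to\infty$. Also, $\chi_u(\omega_i)\in\cB$ has double poles, so Lemma \ref{uniq} shows that $\partial_{I_u}\chi_u(z)\neq0$ for almost all $(z,\omega_u)$.

\subsection{The couplings}
Take $p$ odd. The only monomial of order $2g$ in $R$ is $J_{ij}^2$, and its coefficient has a non-zero double pole. So $\wt J_{ij}=\pm J_{ij}$ for all $i,j$. In particular, the two graphs coincide, and only paths in this graph matter from now on.

Suppose that some cycle is bad, and let $\mathcal C$ be a shortest one, of length $\ell$. Distances along $\mathcal C$ are distances in the graph. Indeed, a shortcut would form, with one of the two arcs, a shorter closed walk along which the product of the signs $\wt J/J$ is $-1$.

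Choose $i,j\in\mathcal C$ at distance $r=\lfloor\ell/2\rfloor$, and consider \eqref{test} at order $\ell g$. In \eqref{form} we have $\ord M'\leq(\ell-2r)g\leq g$, so $M'$ contains no coupling. Apply $\prod_u\partial_{I_u}$, where $u$ runs over the sites of $\mathcal C$ other than $i,j$. By Lemma \ref{res}(ii), a monomial survives only if $\gamma\cup\gamma'$ visits all $\ell$ sites of $\mathcal C$. Since $\mathcal C$ has no chords, this means that $M=J^{\mathcal C}$ and that $\gamma,\gamma'$ are its two arcs. By \eqref{R} and \eqref{path}, the coefficient of $\zeta^{-2}$ is a non-zero multiple of
\[
\sum_{l\geq1}\wh x_i(lp)^2\,\wh x_j(lq)^2\prod_u\partial_{I_u}\chi_u(l\nu).
\]
This is non-zero for large $p$, a contradiction.

So the signs $\wt J/J$ have product $1$ around every cycle. Reflecting some coordinates of $\wt H$, which does not change $\wt\Lambda$, we may assume $\wt J=J$.

\subsection{The polynomials $P_j$}
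Suppose that there are bad monomials of type (A) or (B), and let $w$ be their least order. Let $s_u$ be the least odd $s$ for which $a_{u,s}$ or $\wt a_{u,s}$ is non-zero, if there is one.

{\it Case 1: a bad monomial of type {\rm(B)} at some site $i$ has order $w$.} If $a_{i,s_i}^2$ is bad, put $s=s_i$. Otherwise $\wt a_{i,s_i}=\pm a_{i,s_i}\neq0$, and we let $s$ be the first odd index at which this relation fails with the same sign. In both cases $a_{i,s_i}a_{i,s}$ is the only bad monomial of type (B) and order $w$ at $i$. In particular, $w\leq s_i+m-1$.

Take a neighbor $j$ of $i$, take $p$ {\it even}, and consider \eqref{test} at order $2g+w$. In \eqref{form}, $M'$ is bad and $\ord M'\leq w$. By Lemma \ref{res}(i), the monomials of $\Gamma$ have parity $0$ at $i$, while $J^\gamma$ has parity $1$ there. So $M'$ contains an indeterminate that is odd at $i$. Its order is at least $\min(s_i,g)\geq s_i-1$.

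Suppose that $M'$ has a bad factor of type (C). If the path of this factor avoids $i$, then $\ord M'\geq(s_i-1)+(m+4)$. If it ends at $i$, then $\ord M'\geq s_i+g+3$. If it passes through $i$, then $\ord M'\geq2g+6$. Each bound exceeds $s_i+m-1$, which is impossible.

So $M'$ has type (A) or (B) and order $w$. It follows that $M=J_{ij}^2a_{i,s_i}a_{i,s}$. The only way to get it from $\Gamma$ is as the product of $J_{ij}a_{i,s_i}$ and $J_{ij}a_{i,s}$. Thus the coefficient of $\zeta^{-2}$ is a non-zero multiple of
\[
\sum_{l\geq1}\wh y_{i,s_i}(lp)\,\wh y_{i,s}(lp)\,\wh x_j(lq)^2 .
\]
This is non-zero for large $p$, a contradiction.

{\it Case 2: no bad monomial of type {\rm(B)} has order $w$.} Then $w\leq m$, no bad monomial has smaller order, and those of order $w$ have type (A). We have
\[
\Lambda[a_0]=1,\qquad\Lambda[t_u]=\omega_u,\qquad\Lambda[a_{u,w}]=\langle x_u^{m-w}\rangle ,
\]
and for even $w$ the last one is a positive multiple of $I_u^{\beta(m-w)}$. So \eqref{ident2} can hold only if $w=\frac m2+1$ is even and
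\begin{equation}\label{cancel}
\delta a_{u,w}\langle x_u^{m-w}\rangle+b_u\omega_u=0\quad\text{for every }u .
\end{equation}
In particular, $\delta a_{i,w}\neq0$ for some $i$.

Take a neighbor $j$ of $i$, take $p$ odd, and consider \eqref{test} at order $2g+w$. Its bad monomials are $J_{ij}^2$ times a bad indeterminate of order $w$. Their sum is the first variation of the first term of \eqref{R}. By \eqref{cancel}, the variation of $\Gamma_0$ is zero. The variation of $x_u$ is
\[
z_u=\delta a_{u,w}\,y_{u,w}+b_u\,\partial_{I_u}x_u .
\]
So the coefficient of $\zeta^{-2}$ is a non-zero multiple of
\[
\sum_{l\geq1}\wh x_i(lp)\,\wh x_j(lq)\big(\wh z_i(lp)\,\wh x_j(lq)+\wh x_i(lp)\,\wh z_j(lq)\big).
\]
As $p\to\infty$ we have $I_i\to0$, and by Lemma \ref{four}, $|\wh z_i(p)/\wh x_i(p)|$ is comparable to $p/I_i$. So the term with $\wh z_i(p)$ dominates, and the sum is non-zero. This is again a contradiction.

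Hence no monomial of type (A) or (B) is bad. Thus $b=0$, the even coefficients of $V$ and $\wt V$ agree, and at each site the odd coefficients agree up to one common sign.

\subsection{The relative signs}
Consider the sites that have a non-zero odd coefficient. If they all have the same sign, then $\wt V(x)=V(x)$ or $\wt V(x)=V(-x)$, and we are done. Otherwise choose two of them, $i$ and $j$, with opposite signs, so as to minimize
\[
w=s_i+s_j+rg,\qquad r=\operatorname{dist}(i,j).
\]
Then $w$ is the least order of a bad monomial. Every bad monomial changes its sign from $H$ to $\wt H$.

Take $p$ odd and consider \eqref{test} at order $2rg+w$. In \eqref{form}, $\gamma$ and $\gamma'$ must be shortest paths, and $M'$ must have type (C) and order $w$. So $h$ does not occur and \eqref{R} applies. Expand \eqref{R}. Each term is built from at least two monomials of $\Gamma$ and from some non-constant monomials of $\Gamma_0$, and the latter are even. Take $\gamma$ and $\gamma'$ from the first two monomials of $\Gamma$. Note that $M'$ has no even factors other than $1$ and itself.

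It follows that terms with four or more factors from $\Gamma$ do not occur. A term with two such factors has at most one factor from $\Gamma_0$, so its pole has order at most $3$. A term with three such factors has none from $\Gamma_0$, and the path in $M'$ contains a path $\gamma''$ from $i$ to $j$. If the path in $M'$ continued beyond $i$, then that part and its final coefficient would have order at least $g+3>s_i$. The same holds at $j$. Since $\ord M'=w$, we conclude that $M'=a_{i,s_i}J^{\gamma''}a_{j,s_j}$ and that $\gamma''$ is a shortest path.

Let
\[
\Theta(z)=\sum_\gamma J^\gamma\prod_u\chi_u(z),
\]
where $\gamma$ runs over the shortest paths from $i$ to $j$, and $u$ over the interior sites of $\gamma$. Different shortest paths have different sets of interior sites, all of size $r-1$. So the mixed derivative of $\Theta$ in the interior sites of one such $\gamma$ is $J^\gamma\prod_u\partial_{I_u}\chi_u\not\equiv0$. By Lemma \ref{uniq}, $\Theta(\nu)\Theta(2\nu)\neq0$ almost everywhere.

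By \eqref{R} and Lemma \ref{res}(iii), the coefficient of $\zeta^{-4}$ in \eqref{test} is a non-zero multiple of the coefficient of $a_{i,s_i}a_{j,s_j}$ in
\[
\sum_{\substack{l_1+l_2+l_3=0\\ l_1l_2l_3\neq0}}\ \prod_{n=1}^3\wh X_i(l_np)\,\wh X_j(l_nq)\,\Theta(l_n\nu),
\]
with $X_u$ as in \eqref{first}. The functions $x_u$ have only odd harmonics, and the $y_{u,s_u}$ have only even ones. As $p\to\infty$, the dominant terms are the permutations of $\pm(1,1,-2)$. Each of them contributes
\[
\wh x_i(p)^2\,\wh x_j(q)^2\,\wh y_{i,s_i}(2p)\,\wh y_{j,s_j}(2q)\,\Theta(\nu)^2\,\Theta(2\nu)\neq0 .
\]
This last contradiction proves Theorem \ref{recover}, and with it Theorem \ref{thm1}.\qed

\begin{remark}
{\rm This section did not use that the $a_{j,s}$, $J_{ij}$ and $a_0$ are real. Let them be complex, and let $\wt V$ have the conjugate coefficients. Theorem \ref{recover} then shows that the series $\Lambda$ of a connected network \eqref{V} is real if and only if $\overline{V(Sx)}=V(x)$ on $\R^d$ for a diagonal sign matrix $S$. This is a formal counterpart of Shin's criterion for $\mathcal{PT}$-symmetry \cite[Thm.~1.3]{Shin}. We make no claim about the spectrum in the complex case, since the proof of Theorem \ref{asym} uses self-adjointness.}
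\end{remark}

\end{document}
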